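\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ON}{\mathsf{ON}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Knapsack Prophet Inequality Beyond the LP Barrier\\ via Deletion Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the knapsack prophet problem, items with known sizes and independent random values arrive in a known order. A gambler accepts or rejects each item on seeing its value, subject to a capacity constraint, and competes with a prophet who sees all values in advance. Jiang, Ma and Zhang [SODA 2022] showed that the gambler can secure a $1/(3+e^{-2}) \approx 0.319$ fraction of the natural LP relaxation, and that this fraction is optimal for that benchmark. Their result leaves open whether the gambler can do better against the prophet itself, and even whether the ratio $1/2$ known for matroids is attainable.

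We answer both questions. The gambler can always secure $1/3$ of the prophet's value, and no guarantee above $2/5$ is possible. The constant $2/5$ is exact when all items that occupy at most half of the knapsack have deterministic values. The proof of the guarantee $1/3$ uses no LP relaxation. Like the deletion sensitivity argument of Goemans and Pan, devised for offline contention resolution, it compares all capacities at once, here in a convex program whose solution is dominated by the gambler's value function.
\end{abstract}

\section{Introduction} \label{sec:intro}

An instance of the \textsc{Knapsack Prophet} problem has a \emph{capacity} $B \in \NN$ and items $1, \ldots, n$. Item $i$ has a \emph{size} $d_i \in \{1, \ldots, B\}$ and a random \emph{value} $X_i \geq 0$. The values are independent, and their distributions are known. A \emph{gambler} sees $X_1, \ldots, X_n$ in this order and must accept or reject each item before seeing the next value. The accepted set $J$ must satisfy $d(J) \leq B$.\footnote{For a vector $y$ we write $y(J) := \sum_{i \in J} y_i$, and for a number $z$ we write $z_+ := \max\{z,0\}$. Integrality is no restriction, because a knapsack constraint with positive real sizes has the same feasible sets as one with positive integer sizes.} For $\omega \in \RR_+^n$ and $k \in \{0, \ldots, B\}$, put
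\[ r(\omega, k) := \max\{ \omega(J) : J \subseteq [n],\ d(J) \leq k \}. \]
A \emph{prophet} earns $\OPT := \EE[r(X,B)]$. We denote by $\ON$ the expected value earned by the best policy of the gambler. A \emph{prophet inequality with ratio $\alpha$} states that $\ON \geq \alpha \cdot \OPT$ on every instance.

When $B = 1$, this is the classical setting of Krengel and Sucheston \cite{KS}, in which the optimal ratio is $1/2$. Kleinberg and Weinberg \cite{KW} obtained the same ratio for every matroid constraint. For a knapsack constraint, the best known guarantee is proved against the following upper bound on $\OPT$, in which $z_i(x)$ stands for the probability of accepting item $i$ given that $X_i = x$:
\begin{equation} \tag{Ex-Ante-LP} \label{eq:lp}
\max \Big\{ \sum_{i} \EE[X_i z_i(X_i)] \;:\; \sum_i d_i \EE[z_i(X_i)] \leq B,\ \ 0 \leq z_i \leq 1 \Big\}.
\end{equation}
Improving on \cite{FSZ,DFKL}, Jiang, Ma and Zhang \cite{JMZ} gave a policy that earns a $1/(3+e^{-2})$ fraction of the optimum of \eqref{eq:lp}, and showed that no larger fraction can be guaranteed. Any further progress therefore needs a different benchmark. Against the prophet itself, we know of no earlier upper bound below the classical $1/2$. Table~\ref{tab:known} lists these bounds.

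\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
\textbf{Lower bound} & \textbf{Upper bound} & \textbf{Reference} \\
\hline
 & $1/2$ & single-item case \cite{KS} \\
$3/2 - \sqrt{2} \approx 0.086$ & & \cite{FSZ} \\
$1/5$ & & \cite{DFKL} \\
$1/(3+e^{-2}) \approx 0.319$ & & \cite{JMZ} \\
$1/3$ & $2/5$ & this paper \\
\hline
\end{tabular}
\caption{Bounds on the worst-case ratio $\ON/\OPT$ for the \textsc{Knapsack Prophet} problem.}
\label{tab:known}
\end{table}

Recent work has treated neighboring models. Aminian, Niazadeh and Nuti \cite{ANN} achieve $1/4 - \varepsilon$ with a stationary online contention resolution scheme, and Chawla and Dang \cite{CD} achieve $1/2$ from a single sample when items are divisible. For the knapsack \emph{secretary} problem, the single-item ratio $1/e$ is now known to be unattainable \cite{BCFT,GPP}.

We show that the optimal ratio lies strictly between the LP barrier and the matroid ratio.

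\begin{theorem} \label{thm:main}
For the \textsc{Knapsack Prophet} problem,
\begin{itemize}
\item every instance satisfies $\ON \geq \frac13 \cdot \OPT$;
\item for every $\alpha > 2/5$, some instance satisfies $\ON < \alpha \cdot \OPT$.
\end{itemize}
\end{theorem}

We do not determine the optimal ratio within $[1/3, 2/5]$. We do determine it for a class that contains our hard instances.

\begin{theorem} \label{thm:class}
If every item of size at most $B/2$ has a deterministic value, then $\ON \geq \frac25 \cdot \OPT$. The constant $2/5$ is best possible for this class.
\end{theorem}

Our guarantees use that the sizes are deterministic and that the order is known. The guarantee of \cite{JMZ} also covers random sizes, and we do not improve it in that model.

\subsection{Overview of the Proof}

\paragraph{Deletion Sensitivity.} Goemans and Pan \cite{GP} broke an LP barrier for demand matching with an offline contention resolution scheme for the integral knapsack polytope. Their key idea is to compare knapsack value functions at all capacities at once. A bound on the effect of deleting an item, if it holds at every capacity, survives the addition of other items. This monotonicity lets them insert a feasible set one item at a time. They then bound the total sensitivity by repeatedly deleting the item whose sensitivity is attained at the largest capacity.

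We borrow the comparison at all capacities, and our monotonicity and insertion steps resemble theirs. Their lemmas do not apply directly. They rely on the fact that the steps of the offline dynamic program commute, whereas the gambler's value depends on the order of the items.

\paragraph{An Order-Free Convex Program.} We therefore work with an auxiliary function $U(k,\omega)$ of a capacity $k$ and a realization $\omega$ of all values. It minimizes a convex energy that does not depend on the order of the items. Comparing the programs with and without the last item, at all capacities at once, gives an insertion lemma. This lemma implies in particular that
\[ U(0,\omega) \leq \ON - r(\omega,B). \]
Thus $U$ is very negative at capacity $0$ whenever the prophet does much better than the gambler.

The energy is invariant under shifts of the capacity. Hence deleting capacity $0$ from the program lowers the minimum energy by exactly as much as deleting capacity $B$. The first deletion saves at least $\frac12 \EE[U(0,X)^2]$, and the saving from the second can be bounded in terms of the gambler's value.

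\paragraph{A Second-Moment Inequality.} Call an instance \emph{$v$-bounded} if the gambler cannot earn more than $v$ in expectation even when paid a bonus of $v$ for finishing with an empty knapsack. The two deletions give the following statement.

\begin{theorem} \label{thm:moment}
Every $v$-bounded instance satisfies $\EE\big[(r(X,B) - v)_+^2\big] \leq v^2$.
\end{theorem}

In particular, the prophet earns at most $2v$ on such an instance. Truncating the values makes any instance $\ON$-bounded and costs the prophet at most $\ON$. Together these facts give $\OPT \leq 3 \cdot \ON$.

\subsection{Organization of This Paper}

Section~\ref{sec:sens} introduces the convex program and establishes Theorem~\ref{thm:moment}. Section~\ref{sec:general} deduces the guarantee $1/3$ and gives an efficient policy. Section~\ref{sec:class} establishes the guarantee in Theorem~\ref{thm:class}, and Section~\ref{sec:concluding} discusses what remains open. The hard instances for Theorems~\ref{thm:main} and~\ref{thm:class} appear in Appendix~\ref{apx:tight}.

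\section{Deletion Sensitivity for the Online Knapsack} \label{sec:sens}

We assume throughout that each $X_i$ has a finite support $\Sigma_i$, and write $p_i(x) := \Pr[X_i = x] > 0$ for $x \in \Sigma_i$. The general case of each guarantee follows by monotone convergence, after approximating each $X_i$ from below by finitely valued functions of $X_i$.

For $\varphi : \{0, \ldots, B\} \to \RR$, define
\[ (T_i \varphi)(k) := \begin{cases} \EE\big[\max\{ \varphi(k),\, X_i + \varphi(k - d_i) \}\big] & \text{if } k \geq d_i, \\ \varphi(k) & \text{otherwise.} \end{cases} \]
By backward induction, $V^\varphi := T_1 T_2 \cdots T_n \varphi$ gives the optimal value of a gambler who starts with a given capacity and receives $\varphi(k)$ for finishing with $k$ units unused. Thus $\ON = V^0(B)$. An instance is $v$-bounded exactly when $V^{\varphi_v}(B) \leq v$, where $\varphi_v(k) := v \cdot \one[k = B]$.

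We now define the convex program. For $m \in \{0, \ldots, n\}$, let $\Omega_m := \Sigma_1 \times \cdots \times \Sigma_m$, and let $P(\omega) := \prod_{i \leq m} p_i(\omega_i)$ for $\omega \in \Omega_m$. The set $\Omega_0$ consists of one point, of probability $1$. For $L \in \{B-1, B\}$, the digraph $G_{m,L}$ has node set $\{0, \ldots, L\} \times \Omega_m$, and we call $k$ the \emph{level} of the node $(k,\omega)$.

Suppose that $i \leq m$, that $d_i \leq k \leq L$, and that $\omega, \omega' \in \Omega_m$ differ only in coordinate $i$, with $\omega_i > \omega'_i$. Then $G_{m,L}$ has an \emph{$i$-arc} $a$ from $(k - d_i, \omega)$ to $(k, \omega')$. Its \emph{weight}, and its \emph{tension} under a real function $U$ on the nodes, are
\[ c_a := P(\omega)\, p_i(\omega'_i)\, (\omega_i - \omega'_i), \qquad \tau_a(U) := U(k - d_i, \omega) + \omega_i - U(k, \omega'). \]
The \emph{energy} of $U$ with \emph{data} $\varphi$ is
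\[ F_{m,L}(U; \varphi) := \frac12 \sum_{k,\omega} P(\omega) \big(U(k,\omega) - \varphi(k)\big)^2 + \sum_a c_a \cdot \tau_a(U)_+ . \]
The first sum keeps $U$ near the data. The second penalizes $U$ wherever packing an item would improve on it.

The energy is strictly convex and coercive, so it has a unique minimizer. For a function $f$ on the arcs, let $e_f(u)$ be the sum of $f$ over the arcs entering a node $u$ minus the sum over the arcs leaving $u$. By the subgradient condition, $U$ is the minimizer if and only if there is an $f$ such that
\begin{gather}
0 \leq f_a \leq c_a, \qquad \tau_a(U) > 0 \Rightarrow f_a = c_a, \qquad \tau_a(U) < 0 \Rightarrow f_a = 0 \qquad \text{for all arcs } a, \label{eq:slack} \\
P(\omega)\big(U(k,\omega) - \varphi(k)\big) = e_f(k,\omega) \qquad \text{for all nodes } (k,\omega). \label{eq:balance}
\end{gather}
We call such an $f$ a \emph{certifying flow} for $U$.

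Energies of this form, and maximum principles for them, are familiar from isotonic regression \cite{BBBB} and total variation denoising \cite{ROF,Chambolle}. The particular weights $c_a$ are chosen so that an item can be deleted from the program in exchange for one step of the gambler's recursion.

\begin{lemma}[Monotonicity under deletion of an item] \label{lem:mono}
Let $m \geq 1$. Let $U$ minimize $F_{m,B}(\,\cdot\,; \varphi)$, and let $Y$ minimize $F_{m-1,B}(\,\cdot\,; T_m \varphi)$. Then for all $\omega \in \Omega_{m-1}$, $x \in \Sigma_m$, $s \in \{0,1\}$ and $k \in \{s d_m, \ldots, B\}$,
\[ U\big(k - s d_m, (\omega, x)\big) + sx \leq Y(k, \omega). \]
\end{lemma}

\begin{proof}
Abbreviate $d := d_m$, $p := p_m$, $Z := X_m$ and $\psi := T_m \varphi$. Let $f$ and $g$ be certifying flows for $U$ and $Y$. Write $e_f = e^{\mathrm{old}} + e^{\mathrm{new}}$, where $e^{\mathrm{new}}$ counts the $m$-arcs and $e^{\mathrm{old}}$ counts all other arcs. For $sd \leq k \leq B$, define
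\[ \iota_{s,x}(k,\omega) := \big(k - sd, (\omega,x)\big), \qquad U_{s,x}(k,\omega) := U\big(\iota_{s,x}(k,\omega)\big) + sx. \]
Let $\Delta$ be the maximum of $U_{s,x}(k,\omega) - Y(k,\omega)$ over all admissible $s, x, k, \omega$. We must show that $\Delta \leq 0$. Let $N_{s,x}$ be the set of nodes $(k,\omega)$ of $G_{m-1,B}$ with $k \geq sd$ and $U_{s,x}(k,\omega) - Y(k,\omega) = \Delta$.

\medskip\noindent\emph{Step 1: arcs of the items $i < m$.} We claim that for all $s$ and $x$,
\begin{equation} \label{eq:old}
\sum_{u \in N_{s,x}} e^{\mathrm{old}}\big(\iota_{s,x}(u)\big) \leq p(x) \sum_{u \in N_{s,x}} e_g(u).
\end{equation}
Put $N := N_{s,x}$ and $\iota := \iota_{s,x}$. The map $\iota$ sends each arc $a$ of $G_{m-1,B}$ whose tail has level at least $sd$ to an arc $\iota(a)$ of $G_{m,B}$. The arc $\iota(a)$ has weight $p(x) c_a$, and its tension under $U$ is $\tau_a(U_{s,x})$.

Arcs go upward in level. Hence every $i$-arc with $i < m$ that enters $\iota(N)$ equals $\iota(a)$ for an arc $a$ that enters $N$. The difference $U_{s,x} - Y$ equals $\Delta$ at the head of $a$ and is smaller at its tail, so $\tau_a(U_{s,x}) < \tau_a(Y)$. Thus the first tension is negative or the second is positive. In both cases \eqref{eq:slack} gives $f_{\iota(a)} \leq p(x) g_a$.

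Next, let $a$ be an arc that leaves $N$. Then $\iota(a)$ is defined and leaves $\iota(N)$, and $\tau_a(U_{s,x}) > \tau_a(Y)$. Thus the first tension is positive or the second is negative, and \eqref{eq:slack} gives $f_{\iota(a)} \geq p(x) g_a$.

The remaining arcs that enter $N$ or leave $\iota(N)$ carry nonnegative flow. This proves \eqref{eq:old}.

\medskip\noindent\emph{Step 2: arcs of item $m$.} We claim that for every node $u = (k,\omega)$ of $G_{m-1,B}$,
\begin{equation} \label{eq:new}
\sum_{(s,x) :\, u \in N_{s,x}} e^{\mathrm{new}}\big(\iota_{s,x}(u)\big) \leq P(\omega) \sum_{(s,x) :\, u \in N_{s,x}} p(x) \big( \psi(k) - \varphi(k - sd) - sx \big).
\end{equation}
If $k < d$, then only $s = 0$ occurs, no $m$-arc enters level $k$, and $\psi(k) = \varphi(k)$. So the left side is nonpositive and the right side is zero.

Suppose that $k \geq d$. Let $A := \{x : u \in N_{0,x}\}$ and $C := \{x : u \in N_{1,x}\}$. The left side of \eqref{eq:new} is the net flow along $m$-arcs into the set
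\[ Q := \{ (k, (\omega,x')) : x' \in A \} \cup \{ (k - d, (\omega,x)) : x \in C \}. \]
For $x > x'$, the $m$-arc from $(k-d, (\omega,x))$ to $(k, (\omega,x'))$ has tension $U_{1,x}(u) - U_{0,x'}(u)$. If $x \notin C$ and $x' \in A$, this tension is negative and the arc carries no flow. If $x \in C$ and $x' \notin A$, it is positive and the arc is saturated. The only other $m$-arcs that enter $Q$ come from level $k - 2d$, and each carries at most its weight. Therefore the left side of \eqref{eq:new}, divided by $P(\omega)$, is at most
\begin{align}
&\sum_{x \in C} p(x) \Big( \EE[(Z - x)_+] - \EE\big[(x - Z)_+ \one[Z \notin A]\big] \Big) \notag \\
&\qquad = \sum_{x \in C} p(x) \Big( \EE[Z] - x + \EE\big[(x - Z)_+ \one[Z \in A]\big] \Big). \label{eq:mid}
\end{align}
Let $\pi := \varphi(k) - \varphi(k - d)$. Since $(x - Z)_+ \leq (x - \pi)_+ + (\pi - Z)_+$, the quantity \eqref{eq:mid} is at most
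\[ \Pr[Z \in A] \cdot \EE[(Z - \pi)_+] + \sum_{x \in C} p(x) \big( \EE[Z] + \EE[(\pi - Z)_+] - x \big). \]
By the definition of $T_m$,
\[ \EE[(Z - \pi)_+] = \psi(k) - \varphi(k), \qquad \EE[Z] + \EE[(\pi - Z)_+] = \EE[\max\{Z, \pi\}] = \psi(k) - \varphi(k - d). \]
Substituting these identities gives \eqref{eq:new}.

\medskip\noindent\emph{Step 3: summation.} In the next display, every sum ranges over the quadruples $(s,x,k,\omega)$ with $(k,\omega) \in N_{s,x}$. Using \eqref{eq:balance} for $U$, then \eqref{eq:old} and \eqref{eq:new}, and finally \eqref{eq:balance} for $Y$, we obtain
\begin{align*}
&\sum p(x) P(\omega) \big( U_{s,x}(k,\omega) - \varphi(k - sd) - sx \big) = \sum e_f\big(\iota_{s,x}(k,\omega)\big) \\
&\qquad \leq \sum p(x)\, e_g(k,\omega) + \sum p(x) P(\omega) \big( \psi(k) - \varphi(k - sd) - sx \big) \\
&\qquad = \sum p(x) P(\omega) \big( Y(k,\omega) - \varphi(k - sd) - sx \big).
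\end{align*}
Hence $\Delta \cdot \sum p(x) P(\omega) \leq 0$. This sum is nonempty and its terms are positive, so $\Delta \leq 0$.
\end{proof}

Because Lemma~\ref{lem:mono} holds at every capacity, it can be applied to all items in turn.

\begin{lemma}[Online insertion lemma] \label{lem:insertion}
Let $U$ minimize $F_{n,B}(\,\cdot\,; \varphi)$. Then for all $\omega \in \Omega_n$, $J \subseteq [n]$ and $k$ with $d(J) \leq k \leq B$,
\[ U\big(k - d(J), \omega\big) + \omega(J) \leq V^\varphi(k). \]
\end{lemma}

\begin{proof}
For $m \in \{0, \ldots, n\}$, let $Y_m$ minimize $F_{m,B}(\,\cdot\,; T_{m+1} \cdots T_n \varphi)$. Then $Y_n = U$, and $Y_0 = V^\varphi$ because $G_{0,B}$ has no arcs. Put $J_m := J \cap [m]$ and
\[ y_m := Y_m\big(k - d(J_m), (\omega_1, \ldots, \omega_m)\big) + \omega(J_m). \]
Lemma~\ref{lem:mono}, applied at capacity $k - d(J_{m-1})$ with $x = \omega_m$ and $s = \one[m \in J]$, gives $y_m \leq y_{m-1}$. Thus $y_n \leq y_0$, which is the assertion.
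\end{proof}

Let $\Pi_L := \min_U F_{n,L}(U; 0)$. Deleting level $B$ from $G_{n,B}$ leaves $G_{n,B-1}$. Deleting level $0$ leaves a shifted copy of $G_{n,B-1}$ with the same weights. With data $0$, both deletions therefore lower the minimum energy by
\[ \sigma := \Pi_B - \Pi_{B-1}. \]
We call $\sigma$ the \emph{deletion sensitivity of a level}. We bound it from above by deleting level $B$.

\begin{lemma}[Bounded sensitivity] \label{lem:del}
If the instance is $v$-bounded, then $\sigma \leq v^2/2$.
\end{lemma}

\begin{proof}
Let $U$ minimize $F_{n,B}(\,\cdot\,; \varphi_v)$, with certifying flow $f$. Apply Lemma~\ref{lem:insertion} with $k = B$, first to $J = \emptyset$ and then to $J = \{i\}$. For all $\omega$ and $i$, it gives
\begin{equation} \label{eq:top}
U(B,\omega) \leq v, \qquad U(B - d_i, \omega) + \omega_i \leq v.
\end{equation}
No arc leaves level $B$. By \eqref{eq:balance}, the total flow entering $(B,\omega)$ thus equals $P(\omega)(U(B,\omega) - v) \leq 0$. Hence $U(B,\omega) = v$ for all $\omega$, and no flow enters level $B$.

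It follows that the restrictions of $U$ and $f$ to $G_{n,B-1}$ satisfy \eqref{eq:slack} and \eqref{eq:balance} with data $0$. So the restriction of $U$ has energy $\Pi_{B-1}$. By \eqref{eq:top}, every arc that enters level $B$ has nonpositive tension. Evaluating $U$ with data $0$, we conclude that
\[ \Pi_B \leq F_{n,B}(U; 0) = \Pi_{B-1} + \frac12 \sum_\omega P(\omega)\, v^2 = \Pi_{B-1} + \frac{v^2}{2}. \qedhere \]
\end{proof}

Deleting level $0$ gives a lower bound on $\sigma$, and this finishes the argument.

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Let $U$ minimize $F_{n,B}(\,\cdot\,; 0)$. The terms of its energy that involve only the levels $1, \ldots, B$ sum to at least $\Pi_{B-1}$, and the arcs leaving level $0$ contribute nonnegative terms. Therefore
\[ \sigma \geq \frac12 \EE\big[U(0,X)^2\big]. \]
Fix $\omega$, and let $J$ attain $r(\omega,B)$. Lemma~\ref{lem:insertion} with $k = d(J)$ yields
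\[ U(0,\omega) + r(\omega,B) \leq V^0(d(J)) \leq V^0(B) \leq V^{\varphi_v}(B) \leq v. \]
Thus $(r(\omega,B) - v)_+ \leq |U(0,\omega)|$. By Lemma~\ref{lem:del}, we get $\EE[(r(X,B) - v)_+^2] \leq 2\sigma \leq v^2$.
\end{proof}

The insertion lemma has a second consequence, which is not needed later. The gambler earns at least as much as a prophet whose capacity is uniformly random. For $B = 1$, this is the classical prophet inequality.

\begin{corollary}
Every instance satisfies $\ON \geq \frac{1}{B+1} \sum_{k=0}^B \EE[r(X,k)]$.
\end{corollary}

\begin{proof}
Let $U$ minimize $F_{n,B}(\,\cdot\,; 0)$. Summing \eqref{eq:balance} over all nodes gives $\sum_k \EE[U(k,X)] = 0$. If $J$ attains $r(\omega, B-k)$, then Lemma~\ref{lem:insertion} at capacity $k + d(J)$ gives $U(k,\omega) \leq \ON - r(\omega, B - k)$. Take expectations and sum over $k$.
\end{proof}

\section{Prophet Inequality for General Instances} \label{sec:general}

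We first reduce to bounded instances, which proves the guarantee in Theorem~\ref{thm:main} for the optimal policy. We then approximate that policy efficiently.

\subsection{Truncating the Values}

Let $V_i := T_i \cdots T_n 0$ for $i \in [n]$, and let $V_{n+1} := 0$. The quantity $V_i(k)$ is nonnegative, nondecreasing in $k$ and nonincreasing in $i$. Put $v := \ON = V_1(B)$, and define
\[ b_i := v - V_{i+1}(B - d_i) \in [0, v], \qquad X'_i := \min\{X_i, b_i\}. \]
The instance with values $X'_1, \ldots, X'_n$ is the \emph{truncated instance}.

\begin{lemma} \label{lem:trunc}
The truncated instance is $v$-bounded, and $\OPT \leq \EE[r(X',B)] + v$.
\end{lemma}

\begin{proof}
Let $W_i(k)$ be the gambler's optimal value on the truncated items $i, \ldots, n$, with capacity $k$ and final payment $\varphi_v$. A gambler with capacity $k < B$ cannot receive the bonus, so $W_i(k) \leq V_i(k)$ for such $k$. Hence
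\[ X'_i + W_{i+1}(B - d_i) \leq b_i + V_{i+1}(B - d_i) = v. \]
Since $W_{n+1}(B) = v$, backward induction gives $W_i(B) = v$ for all $i$. This is the first assertion.

For the second, note that $b_i \geq V_{i+1}(B) - V_{i+1}(B - d_i)$. Therefore
\[ \EE[X_i - X'_i] \leq \EE\big[ \big(X_i + V_{i+1}(B - d_i) - V_{i+1}(B)\big)_+ \big] = V_i(B) - V_{i+1}(B). \]
These bounds sum to $v$, and $r(X,B) \leq r(X',B) + \sum_i (X_i - X'_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:trunc}, the Cauchy--Schwarz inequality and Theorem~\ref{thm:moment},
\[ \OPT \leq 2v + \EE\big[(r(X',B) - v)_+\big] \leq 2v + \sqrt{\EE\big[(r(X',B) - v)_+^2\big]} \leq 3v = 3 \cdot \ON. \]
The second statement follows from Proposition~\ref{prop:tight}.
\end{proof}

\subsection{Polynomial-Time Implementation}

The convex program has exponential size, but it occurs only in the analysis. The gambler needs only the functions $V_i$, and these can be approximated by the standard method of rounding monotone value functions; see, for example, \cite{HKMOS}.

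Suppose that the distributions are listed explicitly and are not all zero. Let $\mu := \max_i \EE[X_i]$, so that $\mu \leq \ON \leq n\mu$. Given $\varepsilon \in (0,1)$, put $\eta := \varepsilon \mu / n$ and
\[ \widetilde V_{n+1} := 0, \qquad \widetilde V_i := \eta \big\lfloor T_i \widetilde V_{i+1} / \eta \big\rfloor. \]
Each $\widetilde V_i$ is nondecreasing and takes at most $n^2/\varepsilon + 1$ values. Its breakpoints lie among $d_i$, the breakpoints of $\widetilde V_{i+1}$, and their translates by $d_i$. So all these functions can be computed in time polynomial in $1/\varepsilon$ and the binary input length.

With remaining capacity $k$, accept item $i$ if it fits and $X_i \geq \widetilde V_{i+1}(k) - \widetilde V_{i+1}(k - d_i)$. By backward induction, this policy earns at least
\[ \widetilde V_1(B) \geq \ON - n\eta \geq \frac{1 - \varepsilon}{3} \cdot \OPT. \]

\section{Prophet Inequality for Deterministic Small Items} \label{sec:class}

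Call an item \emph{large} if its size exceeds $B/2$, and \emph{small} otherwise. At most one large item can be accepted, so the large items form a classical stopping problem. Theorem~\ref{thm:class} rests on the following estimate for such problems.

\begin{lemma} \label{lem:stop}
Let $Z_1, \ldots, Z_m$ be independent with values in $[0,1]$. Suppose that the optimal online policy for choosing one of them earns at most $u$, where $u < 1$. Then
\[ \sum_{t=1}^m \int_u^1 -\ln \Pr[Z_t \leq y] \, dy \leq -(1-u) \ln(1-u). \]
\end{lemma}

\begin{proof}
Let $u_{m+1} := 0$ and $u_t := \EE[\max\{Z_t, u_{t+1}\}]$. Fix $t$, and write $a := u_{t+1}$ and $b := u_t$, so that $a \leq b \leq u$. It suffices to show that
\begin{equation} \label{eq:onestep}
\int_u^1 -\ln \Pr[Z_t \leq y] \, dy \leq (1-u) \ln \frac{1-a}{1-b},
\end{equation}
because the right sides sum to $-(1-u)\ln(1-u_1)$.

If $a = b$, then $Z_t \leq a$ surely and both sides vanish. Otherwise, for $z > a$, let $q_z(y) := \frac{b-a}{z-a} \cdot \one[y < z]$. For $y \geq u$ we have $q_z(y) < 1$ and
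\[ \Pr[Z_t > y] = \sum_{z > a} \Pr[Z_t = z] \cdot \frac{z-a}{b-a} \cdot q_z(y). \]
This is a convex combination, since $\EE[(Z_t - a)_+] = b - a$. As $q \mapsto -\ln(1-q)$ is convex, it is enough to bound $\int_u^1 -\ln(1 - q_z(y))\,dy$ for each $z \in (a,1]$. This integral is zero if $z \leq u$. If $z > u$, it equals
\[ \frac{z-u}{z-b} \cdot (z-b) \ln\Big(1 + \frac{b-a}{z-b}\Big). \]
Both the fraction in front and the remaining product are nonnegative and nondecreasing in $z$. Setting $z = 1$ gives \eqref{eq:onestep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $\ON = 0$, then all values vanish. Otherwise scale so that $\ON = 1$, and pass to the truncated instance. Its values lie in $[0,1]$, its small items are deterministic, and the gambler earns at most $1$ on it. By Lemma~\ref{lem:trunc}, it suffices to prove that $\EE[r(X',B)] \leq 3/2$.

Let $\rho(k)$ be the maximum value of a set of small items of total size at most $k$. Let $w(k)$ be the optimal online value for choosing one of the large items of size at most $k$. The gambler can reserve $k$ units for a large item and use the rest for small items. Hence $w(k) + \rho(B - k) \leq 1$ for all $k$. For a large item $t$, put $w_t := w(d_t)$. A feasible set that contains $t$ has value at most $X'_t + 1 - w_t$, and one with no large item has value at most $1$. Thus
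\[ r(X',B) \leq 1 + D, \qquad \text{where } D := \max_{t \text{ large}} (X'_t - w_t)_+ \in [0,1] \]
and an empty maximum is $0$.

Let $\ell_t(y) := -\ln \Pr[X'_t \leq y]$, which vanishes for $y \geq 1$. By independence, for $h \geq 0$ we have $\Pr[D \leq h] = e^{-\Lambda(h)}$, where $\Lambda(h) := \sum_{t \text{ large}} \ell_t(w_t + h)$. By Tonelli's theorem,
\[ \int_0^1 h \Lambda(h) \, dh = \sum_{t \text{ large}} \int_{w_t}^1 (y - w_t)\, \ell_t(y) \, dy = \int_0^1 \sum_{t :\, w_t \leq u} \int_u^1 \ell_t(y) \, dy \, du. \]
Fix $u < 1$, and consider the large items with $w_t \leq u$. If there are any, let $t^*$ be one of maximum size. Their optimal stopping value is at most $w(d_{t^*}) \leq u$, so Lemma~\ref{lem:stop} applies to them. Consequently,
\[ \int_0^1 h \Lambda(h) \, dh \leq \int_0^1 -(1-u)\ln(1-u) \, du = \frac14. \]
The inequality $e^z \geq 1 + z$ gives $e^{-\Lambda(h)} \geq h(1 - \ln h - \Lambda(h))$ for $h > 0$. Therefore
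\[ 1 - \EE[D] = \int_0^1 e^{-\Lambda(h)} \, dh \geq \frac12 + \frac14 - \frac14 = \frac12, \]
and $\EE[r(X',B)] \leq 3/2$ follows. Proposition~\ref{prop:tight} shows that the constant is best possible.
\end{proof}

\section{Concluding Remarks} \label{sec:concluding}

The optimal ratio for the \textsc{Knapsack Prophet} problem lies in $[1/3, 2/5]$. It is thus strictly larger than the optimal ratio against \eqref{eq:lp}, and strictly smaller than the optimal ratio for matroids. Its exact value remains open. By Theorem~\ref{thm:class}, an instance with ratio below $2/5$ must have small items with random values.

A guarantee above $1/3$ cannot be obtained by replacing the knapsack constraint in \eqref{eq:lp} with the integral knapsack polytope used in \cite{GP}. To see this, let $N \geq 2$ and $B = N^2$. First come $N^2$ unit items, each of value $1/N$ with probability $1/N$ and $0$ otherwise. Next comes an item of size $B$ and value $1$. Last comes an item of size $B$ whose value is $N$ with probability $1/N$ and $0$ otherwise. Giving these three feasible sets the weights $1/N$, $1 - 2/N$ and $1/N$ yields the fractional value $3 - 2/N$, while $\ON \leq 1 + 1/N$.

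It would also be interesting to reach $1/3$ for random sizes or for an unknown order. Step~2 in the proof of Lemma~\ref{lem:mono} uses that all realizations of an item face the same price $\pi$, which fails when the size is random.

\appendix

\section{Instances with Ratio Approaching \texorpdfstring{$2/5$}{2/5}} \label{apx:tight}

The instances force the gambler to decide how many small items to take before learning how much room a large item will need. All choices are equally good for the gambler, while the prophet fills the room exactly. A final item with a rare high value, as in the classical single-item example, adds one more unit for the prophet.

\begin{proposition} \label{prop:tight}
For every integer $N \geq 2$, there is an instance whose items of size at most $B/2$ have deterministic values and for which
\[ \ON = 1, \qquad \OPT \geq 1 + \Big(1 - \frac1N\Big)\Big(\frac32 - \frac{1}{2N}\Big). \]
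The lower bound on $\OPT$ tends to $5/2$ as $N \to \infty$.
\end{proposition}

\begin{proof}
Let $B := 2N$. The items arrive in three groups:
\begin{enumerate}
\item $N$ items of size $1$ and value $1/N$;
\item for $j = 0, \ldots, N-1$, an item $L_j$ of size $B - j$, whose value is $1$ with probability $1/(j+1)$ and $0$ otherwise;
\item one item of size $B$, whose value is $N$ with probability $1/N$ and $0$ otherwise.
\end{enumerate}
All items of the last two groups are large, so at most one of them is accepted. Let $S$ be the largest $j$ such that $L_j$ has value $1$. It exists because $L_0$ always has value $1$. For $s \in \{1, \ldots, N\}$,
\[ \Pr[S < s] = \prod_{j=s}^{N-1} \frac{j}{j+1} = \frac{s}{N}. \]
Thus $S$ is uniform on $\{0, \ldots, N-1\}$.

Suppose that the gambler accepts $s \geq 1$ items of the first group. Afterwards only the items $L_j$ with $j \geq s$ fit, so the expected total is at most $s/N + \Pr[S \geq s] = 1$. Suppose instead that the gambler accepts none. Then accepting some $L_j$ earns at most $1$, and waiting for the last item earns $1$ in expectation. Hence $\ON = 1$.

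The prophet takes the last item when its value is $N$, which contributes $1$ in expectation. Otherwise the prophet takes $L_S$ together with $S$ items of the first group, and earns $1 + S/N$. Since $S$ is independent of the last item and $\EE[S] = (N-1)/2$, the stated bound on $\OPT$ follows.
\end{proof}

\end{document}
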